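\documentclass[aps,twocolumn,pra]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,urlcolor=blue]{hyperref}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Exact Threshold of Moir\'e Superradiance in a Cavity-Coupled Bose Gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A one-dimensional moir\'e lattice, formed by a cavity mode and a static
optical lattice, lowers the pump strength at which a Bose gas turns
superradiant. The effect has been found for moir\'e parameters $M=1,3,5$
and attributed to the growth of the moir\'e cell. We obtain the mean-field
instability threshold exactly, for every lattice depth and every noninteger
wave-number ratio $r$, and prove that it falls strictly with $r$ below the
Bragg condition $r=2$. Along the Fibonacci sequence the reported trend
therefore reverses at $M=8$: the threshold alternates about a positive
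limit and never returns to its value at $M=5$. The best ratios below $2$ are
instead $2M/(M+1)$. For these the threshold vanishes as $1/M$, and no
self-consistent superradiant state can improve on this power. We also show
that the ratio controls the order of the transition, which is discontinuous
near $r=1$ and continuous near $r=2$ at every depth, and that collisions
impose a floor that no choice of lattice can lower.
\end{abstract}
\maketitle

\section{Introduction}

Moir\'e lattices have become available to cold-atom experiments
\cite{Meng}, and their one-dimensional (1D) version requires only two
standing waves of different period \cite{Vu}. If one of the waves is the
mode of a transversely pumped cavity, the pattern is created by the atoms
themselves at a superradiant transition \cite{Nagy,Baumann,Review}. Cavity
fields that are incommensurate with a static lattice have been predicted to
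produce glassy phases \cite{Habibian}, localization \cite{Rojan}, anomalous
diffusion \cite{Zheng} and two-dimensional solitons \cite{Wang}.

Zhou \emph{et al.}\ \cite{Zhou} asked how the moir\'e geometry affects the
transition itself. They took the ratio $r$ of cavity to lattice wave number
from the Fibonacci sequence and called its numerator $M$ the moir\'e
parameter. For $M=1,3,5$ and one lattice depth they found numerically that
the critical pump decreases with $M$. They explained this by a soft
scattering channel whose energy falls as the moir\'e cell grows. The closest
other work is that of Yin \emph{et al.}\ \cite{Yin}, who expressed the
threshold of a tight-binding gas through a sum over excited states and found
numerically that it dips when the cavity matches a harmonic of the static
potential. These studies leave open how the threshold behaves at large $M$,
which ratio is best, and whether the onset stays continuous.

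Here we answer these questions for the mean-field model of
Ref.~\cite{Zhou}. We keep all atomic modes, the cavity loss and the
dispersive light shift, and we allow any lattice depth. Two of our tools are
old: the replacement of a perturbation sum by a quadrature
\cite{Dalgarno,Aharonov}, and Ginibre's inequality for plane rotors
\cite{Ginibre}. The new results are the formula and bounds for the
threshold, the ordering and scaling laws that follow, and the change in the
order of the transition.

Section~\ref{sec:model} sets up the model and Section~\ref{sec:threshold}
gives the threshold. Its dependence on $M$ is the subject of
Section~\ref{sec:M}. Section~\ref{sec:order} treats the order of the
transition, Section~\ref{sec:coll} adds collisions, and
Section~\ref{sec:end} concludes. The proofs are in the appendices.

\section{Moir\'e superradiance and mean-field model}
\label{sec:model}

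We consider $N$ bosons on the axis of a cavity with mode function
$\cos k_cx$, in a static potential $V_l\cos^2k_lx$. Lengths are measured in
$1/k_c$ and frequencies in the cavity recoil frequency. Write
$r=k_c/k_l=M/Q$ in lowest terms. The moir\'e cell is a ring of length
$2\pi M$. An overline denotes the spatial average, and
$\langle p,q\rangle=\overline{p^*q}$.

For $N\to\infty$, the scaled cavity amplitude $\alpha$ and the condensate
wave function $\psi$, with $\overline{|\psi|^2}=1$, obey \cite{Nagy,Zhou}
\begin{align}
i\dot\alpha&=(\Delta_B-i\kappa)\alpha+\eta\Theta,\nonumber\\
i\dot\psi&=\left[K+2\eta\re\alpha\,\cos x+2u|\alpha|^2\cos2x\right]\psi,
\label{eq:mf}
\end{align}
up to a global phase. Here $\eta$ is the scaled pump strength, $\kappa$ the
cavity decay rate, and $u=NU_0/4$ the collective light shift. Further,
\begin{equation}
\Theta=\overline{|\psi|^2\cos x},\qquad B=\overline{|\psi|^2\cos2x},
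\end{equation}
and $\Delta_B=\Delta+2uB$, where $-\Delta$ is the effective detuning. We
assume
\begin{equation}
V_l<0,\qquad u\le0,\qquad \Delta+2u\ge\kappa>0.
\label{eq:regime}
\end{equation}
This includes the values $V_l=-1$, $u=-20$, $\Delta=100$, $\kappa=20$ of
Ref.~\cite{Zhou}.

The operator $K\ge0$ is the lattice Hamiltonian measured from its ground
energy. With $\theta=r/2$ and $y=x/\theta$,
\begin{equation}
\theta^2K=\hat K=-\partial_y^2-s\cos y-E_0,\qquad s=\frac{|V_l|r^2}{8}.
\label{eq:K}
\end{equation}
Its ground state $\psi_0>0$ is a Mathieu function. The density
$\rho=\psi_0^2$ and its inverse have real, even Fourier coefficients,
\begin{equation}
\rho=\sum_m\rho_me^{imy},\qquad \frac1\rho=\sum_m\sigma_me^{imy},
\end{equation}
with $\rho_0=1$. The number $f_s=1/\sigma_0\le1$ is Leggett's superfluid
fraction \cite{Leggett,Chauveau}.

As in Ref.~\cite{Zhou}, a stationary state means a solution in which $\psi$
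is the ground state of its own mean-field Hamiltonian
$K-\lambda\cos x-\beta\cos2x$. Eliminating $\alpha$ gives
\begin{equation}
\lambda=\frac{2\eta^2\Delta_B\Theta}{\Delta_B^2+\kappa^2},\qquad
\beta=\frac{2|u|\eta^2\Theta^2}{\Delta_B^2+\kappa^2}.
\label{eq:self}
\end{equation}
The state is superradiant if $\Theta\neq0$. Unless stated otherwise, $r$ is
not an integer. Then $\Theta=B=0$ in $\psi_0$, and $(\alpha,\psi)=(0,\psi_0)$
is the normal state. Without the lattice it loses stability at
$\eta_c=[(\Delta^2+\kappa^2)/2\Delta]^{1/2}$.

\section{Excitations and exact threshold}
\label{sec:threshold}

The normal state has a growing excitation if and only if $\eta$ exceeds
\begin{equation}
\eta_*=\frac{\eta_c}{\sqrt\chi},\qquad
\chi=\langle e^{ix}\psi_0,K^{-1}e^{ix}\psi_0\rangle.
\label{eq:crit}
\end{equation}
This is the usual susceptibility criterion \cite{Review,Yin}.
Appendix~\ref{app:stab} confirms that no oscillatory instability comes
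earlier. The analytic estimate of Ref.~\cite{Zhou} keeps one positive term
of the spectral sum for $\chi$, and so lies above $\eta_*$.

The whole sum can be expressed through the ground-state density alone
(Appendix~\ref{app:chi}):
\begin{equation}
\chi=\frac1{f_s}\sum_{m=-\infty}^{\infty}\frac{\rho_m^2\,r^2}{(2m-r)^2}
+\sum_{m=1}^{\infty}\frac{4m\rho_m\tau_m\,r^2}{4m^2-r^2},
\label{eq:chi}
\end{equation}
where $\tau_m=\sum_{k\ne0}\rho_{m+k}\sigma_k/k$. The coefficients depend
only on $s$. Thus $\chi$ is an analytic function of $r$ away from the even
integers, and the size of the moir\'e cell does not enter. For a shallow
lattice,
\begin{equation}
\chi=1+\frac{V_l^2r^4}{16}
\left[\frac1{(2-r)^2}+\frac1{(2+r)^2}\right]+O(V_l^4).
\label{eq:weak}
\end{equation}

In Appendix~\ref{app:mono} we prove that all $\rho_m$ and $\tau_m$ with
$m\ge1$ are positive, and that $\chi$ increases with $s$. It follows that a
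deeper lattice always lowers the threshold, and that at every fixed $V_l$
\begin{equation}
\frac{d\chi}{dr}>0\qquad\text{for }0<r<2.
\label{eq:mono}
\end{equation}
Among noninteger ratios below $2$, the larger ratio therefore always has the
lower threshold. In the same range,
\begin{equation}
\sqrt{f_s}\,S\le\frac{\eta_*}{\eta_c}\le
\sqrt{f_s}\left[1+\frac{\rho_1^2r^2}{(2-r)^2}\right]^{-1/2},
\label{eq:bounds}
\end{equation}
with $S=|\sin\pi\theta|/\pi\theta$. The lower bound also holds for $r>2$.

\section{Dependence on the moir\'e parameter}
\label{sec:M}

Consider first the Fibonacci ratios $r=f_{n+1}/f_n$, with $M=f_{n+1}\ge3$.
(The cases $M=1,2$ have integer $r$.) They approach the golden ratio
$r_\infty$ alternately from below and from above, since
$f_{n+1}-r_\infty f_n=(-1/r_\infty)^n$. Write $\eta_*^{(M)}$ for their
thresholds. By Eq.~\eqref{eq:mono}, at every lattice depth
\begin{multline}
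\eta_*^{(3)}>\eta_*^{(8)}>\eta_*^{(21)}>\dots>\eta_*^{(\infty)}\\
>\dots>\eta_*^{(34)}>\eta_*^{(13)}>\eta_*^{(5)}>0.
\label{eq:fib}
\end{multline}
Since $d\chi/dr\ne0$ at $r_\infty$, the convergence obeys
\begin{equation}
\eta_*^{(M)}-\eta_*^{(\infty)}\simeq
(-1)^{n+1}\frac{r_\infty^2}{\sqrt5\,M^2}
\left|\frac{d\eta_*}{dr}\right|_{r_\infty}.
\end{equation}

The decrease from $M=3$ to $M=5$ found in Ref.~\cite{Zhou} thus holds at all
depths, but no later Fibonacci ratio does as well as $M=5$. The reason is
that the soft channel has wave number $(2f_n-f_{n+1})/M=f_{n-2}/M$. This is
the smallest wave number of the cell only for $M=3$ and $5$. For large $M$ it
tends to $\sqrt5-2$.

The downward trend continues along a different sequence. For odd $M$, the
largest ratio below $2$ with numerator at most $M$ is
\begin{equation}
r_M=\frac{2M}{M+1}=1,\ \frac32,\ \frac53,\ \frac74,\ \frac95,\ \dots
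\label{eq:opt}
\end{equation}
Indeed, $r=M'/Q<2$ has $r/(2-r)=M'/(2Q-M')\le M'$, and $r_M$ attains the
value $M$. The first three members are exactly the three cases computed in
Ref.~\cite{Zhou}. By Eq.~\eqref{eq:mono}, for $M\ge3$ the ratio $r_M$ has
the lowest threshold of all noninteger ratios below $2$ with numerator at
most $M$. The $m=1$ double pole in Eq.~\eqref{eq:chi} gives
\begin{equation}
\frac{\eta_*(r_M)}{\eta_c}=\frac{\sqrt{f_s}}{\rho_1M}
\left[1+O(M^{-1})\right],
\label{eq:law}
\end{equation}
with $f_s$ and $\rho_1$ evaluated at $s=|V_l|/2$.

Linear stability alone does not exclude a superradiant state of finite
amplitude at a much weaker pump. We show in Appendix~\ref{app:global} that
\emph{every} superradiant stationary state satisfies
\begin{equation}
\frac{\eta}{\eta_c}\ge\frac{\sqrt{f_s}\,S}{4\sqrt\Gamma}
\ge\frac{\sqrt{f_s}}{2\pi\sqrt\Gamma\,M},
\label{eq:global}
\end{equation}
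where
\begin{equation}
\Gamma=\frac{\Delta^2+\kappa^2}{\Delta}
\max_{|B|\le1}\frac{\Delta+uB}{\Delta_B^2+\kappa^2}.
\end{equation}
One has $\Gamma=1$ for $u=0$, and $\Gamma=52/25$ for the parameters of
Ref.~\cite{Zhou}. For $r<2$ we have $s<|V_l|/2$, so $f_s$ is bounded away
from zero at fixed $V_l$. Hence the Fibonacci sequence has a positive
minimum pump, whatever the order of the transition, and the power $1/M$ in
Eq.~\eqref{eq:law} is optimal for $r<2$.

For $u=0$ the prefactor in Eq.~\eqref{eq:law} is also the true one. At
$r=r_M$ with $M$ large, there is no superradiant stationary state at any
$\eta\le\eta_*$ (Appendix~\ref{app:limit}).

\section{Order of the phase transition}
\label{sec:order}

Discontinuous onset or bistability is known for fermions in an
incommensurate lattice \cite{Wu}, for bosons near a Mott transition
\cite{Chen}, and in parts of the phase diagram of a transversely pumped
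condensate \cite{Mayr}. In the present model the ratio alone decides the
order, even for an ideal Bose gas with $u=0$.

Let $1<r<2$, and exclude the low-order commensurate values $4/3$ and $3/2$.
The superradiant branch leaves the normal state according to
\begin{equation}
\eta_c^2/\eta^2=\chi+\mathcal L\lambda^2+O(\lambda^3).
\label{eq:landau}
\end{equation}
For $\mathcal L<0$ the onset is continuous. For $\mathcal L>0$ the branch
bends back to weaker pump, no state of small amplitude exists just above
$\eta_*$, and the onset is discontinuous. Appendix~\ref{app:landau} gives
$\mathcal L$ exactly, as an analytic function of $r$. The cavity enters
through
\begin{equation}
\zeta=\frac{|u|}{\Delta}\in[0,\tfrac12),\qquad
\nu=\frac{\Delta^2-\kappa^2}{\Delta^2+\kappa^2}\in[0,1).
\end{equation}

As $r\to1$, two successive scatterings nearly match a reciprocal lattice
vector, and
\begin{equation}
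\mathcal L\simeq
\frac{(\tilde\chi+2\zeta\rho_1\chi)(\tilde\chi+2\nu\zeta\rho_1\chi)}
{8f_s(r-1)^2}\to+\infty.
\label{eq:L1}
\end{equation}
Here $\tilde\chi=\langle e^{-ix}\psi_0,K^{-1}e^{ix}\psi_0\rangle>0$, and all
coefficients are taken at $r=1$. As $r\to2$ one finds
$\mathcal L\to-\infty$. At every depth there is therefore at least one
tricritical ratio $r_t\in(1,2)$ at which $\mathcal L$ changes sign. In the
deep-lattice limit,
\begin{equation}
\cos^2\frac{\pi r_t}{2}=
\frac{(1+2\zeta)(1+2\nu\zeta)}{8-4\zeta(1+\nu)}.
\label{eq:tri}
\end{equation}
The right side is $1/8$ for $u=0$, so that $r_t\approx1.23$. For the cavity
parameters of Ref.~\cite{Zhou} it is $89/300$, so that $r_t\approx1.37$.
In this limit the Fibonacci ratios with $M\ge5$ lie on the continuous side.

The discontinuity does not fade as $r\to1$. Fix a pump in the window
\begin{equation}
(\chi+\tilde\chi)^{-1/2}<\eta/\eta_c<\chi^{-1/2},
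\label{eq:window}
\end{equation}
with both ends evaluated at $r=1$. For every rational $r\neq1$ close enough
to $1$, the linearly stable normal state coexists with a superradiant
stationary state, whose amplitude $|\alpha|$ stays bounded away from zero
(Appendix~\ref{app:coex}).

\section{Collisional interactions}
\label{sec:coll}

Collisions were neglected in Ref.~\cite{Zhou}. They matter here because the
low threshold relies on a soft mode. Add a term $g|\psi|^2$, with $g\ge0$,
to the atomic Hamiltonian in Eq.~\eqref{eq:mf}. Let $\rho$, $\rho_1$ and
$f_s$ now refer to the Gross--Pitaevskii ground state. Then
(Appendix~\ref{app:coll})
\begin{equation}
2g+f_sS^2\le\frac{\eta_*^2}{\eta_c^2}\le
\frac{(2/r-1)^2+2g\,\overline{\rho^2}}{\rho_1^2}.
\label{eq:coll}
\end{equation}
At $r=r_M$ one has $2/r-1=1/M$. The $1/M$ scaling therefore persists for
$g\lesssim M^{-2}$, and for small $g$ the ratio $\eta_*/\eta_c$ then levels
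off at order $\sqrt g$. Without a lattice, $\eta_*^2/\eta_c^2=1+2g$
\cite{Nagy}. Hence no depth and no noninteger ratio can reduce the threshold
by more than a factor $(1+1/2g)^{1/2}$.

\section{Discussion and outlook}
\label{sec:end}

We have shown that the threshold of moir\'e superradiance is set by the
distance from the Bragg condition and by the density of the unpumped gas.
The moir\'e parameter matters because it limits how small that distance can
be. A direct test is to compare the ratios $8/5$, $5/3$ and $7/4$ at equal
$V_l$. Their thresholds must decrease in this order, although their moir\'e
parameters are $8$, $5$ and $7$. Static lattices inside a pumped cavity have
already been realized \cite{Landig}. Near $r=2$, Eq.~\eqref{eq:law} would
then give the superfluid fraction from the threshold and the Bragg amplitude
$\rho_1$.

Some questions remain open. Our results concern the mean-field equations,
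and do not address finite-$N$ fluctuations or atomic diffusion. We have not
analyzed the dynamical stability of the superradiant states. The ordering
\eqref{eq:fib} refers to the instability of the normal state. At the
Fibonacci ratios we have not excluded a coexisting state between the bound
\eqref{eq:global} and $\eta_*$, nor fixed the sign of $\mathcal L$ at
intermediate depth.

\appendix

\section{Linear stability}
\label{app:stab}

We treat all $g\ge0$ at once. For $g>0$, $K$ includes the term $g\rho$ and
is measured from the chemical potential, so that $K\psi_0=0$ still holds.
Write $\psi=\psi_0+p+iq$ and $\alpha=\alpha_R+i\alpha_I$. To first order,
\begin{align}
\dot\alpha_R&=\Delta\alpha_I-\kappa\alpha_R,\qquad
\dot\alpha_I=-\Delta\alpha_R-\kappa\alpha_I-\eta\Theta,\nonumber\\
\dot p&=Kq,\qquad
\dot q=-(K+2g\rho)p-2\eta\alpha_Rb,
\end{align}
with $b=\psi_0\cos x$ and $\Theta=2\langle b,p\rangle$.

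We measure Bloch momenta in the variable $y$, modulo $1$. Only the sectors
$\pm\theta$ couple to the cavity. They are distinct, and $K>0$ on them. A
solution proportional to $e^{zt}$ with $\re z>0$ must have $\alpha_R\ne0$,
and exists exactly when
\begin{equation}
(z+\kappa)^2+\Delta^2=2\Delta\eta^2\chi(z),
\label{eq:char}
\end{equation}
where
\begin{equation}
\chi(z)=2\langle b,(z^2K^{-1}+K+2g\rho)^{-1}b\rangle
=\sum_j\frac{w_j}{z^2+\omega_j^2}.
\end{equation}
Here $w_j\ge0$, and the $\omega_j^2>0$ are the eigenvalues of
$K^{1/2}(K+2g\rho)K^{1/2}$.

For $\re z>0$, the imaginary part of the left side of Eq.~\eqref{eq:char}
has the sign of $\im z$, and that of the right side has the opposite sign.
So $z$ is real. For $z>0$ the left side increases without bound and the
right side decreases. A root thus exists if and only if
$\eta^2\chi(0)>\eta_c^2$. The two sectors contribute equally, so
\begin{equation}
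\chi(0)=\langle e^{ix}\psi_0,(K+2g\rho)^{-1}e^{ix}\psi_0\rangle.
\label{eq:chig}
\end{equation}
For $g=0$ this proves Eq.~\eqref{eq:crit}.

\section{Susceptibility}
\label{app:chi}

Primes denote $\partial_y$. From $\hat K\psi_0=0$,
\begin{equation}
\hat K(\psi_0p)=-\frac{(\rho p')'}{\psi_0},\qquad
\langle\psi_0p,\hat K\psi_0p\rangle=\overline{\rho|p'|^2}.
\label{eq:gs}
\end{equation}
The unique primitive of $\rho e^{i\theta y}$ with Bloch momentum $\theta$ is
\begin{equation}
F=\sum_m\frac{\rho_me^{i(\theta+m)y}}{i(\theta+m)}
=\frac{\int_y^{y+2\pi}\rho(t)e^{i\theta t}dt}{e^{2\pi i\theta}-1}.
\label{eq:F}
\end{equation}
Hence $\hat K^{-1}e^{i\theta y}\psi_0=\psi_0p$ with $p'=-F/\rho$. An
integration by parts gives
\begin{equation}
\frac{\chi}{\theta^2}=\overline{(F')^*p}=\overline{|F|^2/\rho}
=\sum_{m,n}\frac{\rho_m\rho_n\sigma_{n-m}}{(\theta+m)(\theta+n)}.
\label{eq:quad}
\end{equation}
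The sums converge absolutely because $\rho$ is smooth and positive. For
$m\ne n$ use
\[
\frac1{(\theta+m)(\theta+n)}
=\frac1{n-m}\left[\frac1{\theta+m}-\frac1{\theta+n}\right].
\]
This yields
\begin{equation}
\frac{\chi}{\theta^2}=\sum_m\left[\frac{\sigma_0\rho_m^2}{(\theta+m)^2}
+\frac{2\rho_m\tau_m}{\theta+m}\right].
\end{equation}
Since $\tau_{-m}=-\tau_m$, pairing $\pm m$ gives Eq.~\eqref{eq:chi}.

Three consequences will be used. First, Eq.~\eqref{eq:F} gives
\begin{equation}
|F|\le\pi/|\sin\pi\theta|,
\label{eq:Fbound}
\end{equation}
so $\chi\le1/(f_sS^2)$ by Eq.~\eqref{eq:quad}. This is the lower bound in
Eq.~\eqref{eq:bounds}. Second, for small $s$ one has
$\rho_1\simeq\tau_1\simeq s$ and $\sigma_0\simeq1+2s^2$. As $\chi$ is even in
$s$, Eq.~\eqref{eq:weak} follows. Third, let $\theta\to0$ at fixed $s$. Then
$\chi/\theta^2\simeq1/(f_s\theta^2)$, and only the lowest band
$\hat\epsilon(k)$ of $\hat K$ can produce this divergence. This recovers the
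known relation
\begin{equation}
\hat\epsilon(k)=f_sk^2+O(k^4).
\label{eq:mass}
\end{equation}

\section{Positivity and monotonicity}
\label{app:mono}

\emph{Fourier coefficients.} Write $\psi_0=\sum_nc_ne^{iny}$. Then
\begin{equation}
(n^2-E_0)c_n=\tfrac s2(c_{n+1}+c_{n-1}),
\label{eq:rec}
\end{equation}
with $-s<E_0<0$. The Perron--Frobenius theorem gives $c_n=c_{-n}>0$, and so
$\rho_m>0$. The differences $\delta_n=c_{n+1}-c_n$ satisfy
$s\delta_0=-(E_0+s)c_0<0$ and
\[
\tfrac s2(\delta_n-\delta_{n-1})=(n^2-E_0-s)c_n.
\]
For $n\ge0$ they decrease while $n^2<E_0+s$, and afterwards increase to
their limit $0$. They are therefore all negative, and $c_n$ decreases
strictly with $|n|$.

\emph{Positive inverses.} Consider $\hat K$ in the basis $\sin ny$, $n\ge1$,
or in the basis $e^{i(\theta+n)y}$. In both cases it is positive definite
and equals $D-T$, with $D$ positive and diagonal and $T$ entrywise
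nonnegative. The compact symmetric matrix $D^{-1/2}TD^{-1/2}$ has
nonnegative entries and largest eigenvalue below $1$. Its norm is thus below
$1$. The Neumann series then shows that all entries of $\hat K^{-1}$ are
positive. In particular $\tilde\chi>0$.

\emph{Sign of $\tau_m$.} Let $w$ be the odd periodic function with
$w'=1/\rho-\sigma_0$. Inserting Fourier series shows that
$\tau_m=-\overline{\rho w\sin my}$. By Eq.~\eqref{eq:gs},
\[
\hat K(-\psi_0w)=-2\sigma_0\psi_0'=4\sigma_0\sum_{n\ge1}nc_n\sin ny.
\]
Hence $-\psi_0w=\sum_{n\ge1}d_n\sin ny$ with all $d_n>0$. For $m\ge1$,
\begin{equation}
\tau_m=\frac12\sum_{n\ge1}d_n(c_{n-m}-c_{n+m})>0.
\end{equation}

For $0<\theta<1$, every term in Eq.~\eqref{eq:chi} is now positive. Keeping
$m=0,1$ in the first sum gives the upper bound in Eq.~\eqref{eq:bounds}.
After pairing $\pm m$, the difference $\chi-\sigma_0$ is a positive
combination of
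\[
\frac{\theta^2(m^2+\theta^2)}{(m^2-\theta^2)^2}
\quad\text{and}\quad\frac{\theta^2}{m^2-\theta^2}.
\]
Both have positive derivative, so $\partial_\theta\chi>0$ at fixed $s$.

\emph{Dependence on the depth.} We use Ginibre's inequality \cite{Ginibre}
in the following form. Let finitely many angles
$\vartheta=(\vartheta_1,\dots,\vartheta_l)$ have the weight
$\exp[\sum_aJ_a\cos(p_a\cdot\vartheta)]$, with $J_a\ge0$ and integer vectors
$p_a$. Then, for every integer vector $p$, the mean of
$\cos(p\cdot\vartheta)$ is nonnegative and nondecreasing in each $J_a$.

With $\vartheta=x/M$, the mean-field Hamiltonian is, up to a constant,
\begin{multline*}
H=-M^{-2}\partial_\vartheta^2-\tfrac12|V_l|\cos2Q\vartheta\\
-\lambda\cos M\vartheta-\beta\cos2M\vartheta.
\end{multline*}
Take $\lambda,\beta\ge0$. The ground state is the normalized limit of
$e^{-tH}1$ as $t\to\infty$. Trotter's formula splits $e^{-tH}$ into
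potential factors and heat kernels $e^{\varepsilon\partial_\vartheta^2}$.
Each heat kernel is the strong limit, as $k\to\infty$, of $k$ convolutions
with the normalized kernel $e^{J\cos(\vartheta-\vartheta')}$, where
$J=k/2\varepsilon$. Indeed, the Fourier multipliers satisfy
$[I_n(J)/I_0(J)]^k\to e^{-\varepsilon n^2}$.

Ground-state averages and imaginary-time correlations are thus limits of
averages of Ginibre's form. Consequently $\Theta$ and $B$ are nonnegative
and nondecreasing in $\lambda$ and $\beta$. At $\lambda=\beta=0$, the
correlation $\langle e^{ix}\psi_0,e^{-tK}e^{ix}\psi_0\rangle$ is a limit of
means of $\cos M(\vartheta_i-\vartheta_j)$. It is therefore nondecreasing in
$|V_l|$, and so is its integral over $t>0$, which is $\chi$.

This gives $\partial_s\chi\ge0$ for rational $\theta$, and by continuity for
all noninteger $\theta$. The increase is strict because $\chi$ is analytic
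and not constant in $s$. At fixed $V_l$ and $0<r<2$,
\[
\frac{d\chi}{dr}=\frac12\partial_\theta\chi
+\frac{|V_l|r}{4}\partial_s\chi>0,
\]
which is Eq.~\eqref{eq:mono}.

\section{Bound on all stationary states}
\label{app:global}

Write $\psi=\psi_0p$ with $p$ real, and set
$e=\overline{\rho p'^2}=\theta^2\langle\psi,K\psi\rangle$. Then
$\Theta=\re\overline{F'p^2}=-2\re\overline{Fpp'}$. By
Eq.~\eqref{eq:Fbound} and the Cauchy--Schwarz inequality,
\begin{equation}
|\Theta\sin\pi\theta|\le2\pi\sqrt e\;\big(\overline{p^2/\rho}\big)^{1/2}.
\end{equation}

Let $n_j$ and $e_j$ be the averages of $\rho p^2$ and $\rho p'^2$ over the
$j$th lattice period. Somewhere in that period $p^2=n_j$, and over it
$\int|p'|dy\le2\pi\sqrt{\sigma_0e_j}$. So
$|p|\le\sqrt{n_j}+2\pi\sqrt{\sigma_0e_j}$ throughout the period. Averaging
over $j$ with Minkowski's inequality gives
\[
\big(\overline{p^2/\rho}\big)^{1/2}\le\sqrt{\sigma_0}\,(1+Y),\qquad
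Y=2\pi\sqrt{\sigma_0e}.
\]
Thus $|\Theta\sin\pi\theta|\le\min\{1,Y(1+Y)\}\le2Y$, that is,
\begin{equation}
\langle\psi,K\psi\rangle\ge f_sS^2\Theta^2/16.
\label{eq:cost}
\end{equation}

A stationary $\psi$ has no higher mean-field energy than $\psi_0$, whose
energy is zero. With Eq.~\eqref{eq:self},
\begin{align}
\langle\psi,K\psi\rangle&\le\lambda\Theta+\beta B
=2\eta^2\Theta^2\frac{\Delta+uB}{\Delta_B^2+\kappa^2}\nonumber\\
&\le\Gamma\,\Theta^2\eta^2/\eta_c^2.
\end{align}
For $\Theta\ne0$, comparison with Eq.~\eqref{eq:cost} proves the first
inequality in Eq.~\eqref{eq:global}. The second follows from
$|\sin\pi\theta|\ge\sin(\pi/2Q)\ge1/Q$, which gives $S\ge2/\pi M$.

\section{Large-$M$ limit of the optimal ratios}
\label{app:limit}

Let $u=0$, $r=r_M$ and $\Lambda=M^2\lambda$. We take an effective-mass
limit, of the kind familiar from homogenization theory \cite{Allaire}. The
lowest-band states $|j\rangle$ have Bloch momenta $j/(M+1)$. By
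Eq.~\eqref{eq:mass}, their eigenvalues under $M^2K$ tend to $f_sj^2$ at
fixed $j$. They are at least $cj^2$ throughout the band, and all higher
bands lie above $cM^2$, with $c>0$ independent of $M$. Since
$e^{ix}=e^{iy}e^{-iy/(M+1)}$, we have
$\langle j-1|e^{ix}|j\rangle\to\rho_1$.

Identify $|j\rangle$ with $e^{ij\xi}$. The lower bounds show that
$A_M=(M^2K+1)^{-1/2}$ is approximated in norm by its restriction to finitely
many $j$, uniformly for large $M$. Hence $A_M$ and $A_M\cos x\,A_M$ converge
in norm. It follows that
\begin{equation}
M^2K-\Lambda\cos x\ \longrightarrow\
-f_s\partial_\xi^2-\rho_1\Lambda\cos\xi
\end{equation}
in the norm-resolvent sense, locally uniformly in complex $\Lambda$. The
ground energy of the limit is simple and isolated. The ground energies
therefore converge, with all derivatives, on bounded real intervals. In
particular
\begin{equation}
\Theta/\Lambda\ \longrightarrow\ \rho_1\,\mu(\rho_1\Lambda/f_s)/\Lambda,
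\label{eq:limit}
\end{equation}
where $\mu(t)=t-\frac78t^3+\dots$ is the ground-state mean of $\cos\xi$ for
$-\partial_\xi^2-t\cos\xi$.

We claim that $\mu(t)<t$ for $t>0$. This is clear for $t\ge1$. For $t<1$,
use Eq.~\eqref{eq:rec} with $s=t$. The ratios $q_n=c_n/c_{n-1}$, $n\ge1$,
lie in $(0,1)$ and obey
\[
q_n=\frac{t/2}{n^2+tq_1-tq_{n+1}/2}.
\]
Hence $q_n<t/7$ for $n\ge2$, while $q_1>t/4$. Then $q_1>q_2$, which gives
$q_1<t/2$. Therefore $\mu=2\sum_{n\ge0}c_n^2q_{n+1}<t$.

The limit in Eq.~\eqref{eq:limit} thus has a unique, nondegenerate maximum
at $\Lambda=0$. For odd $M$, a translation by $\pi M$ preserves the lattice
and reverses $\cos x$, so $\Theta/\Lambda$ is even. On any fixed bounded
interval of $\Lambda$ it follows that $\Theta/\lambda<\chi$ for
$\lambda\ne0$, once $M$ is large. A superradiant state with $\eta\le\eta_*$
would have $\Theta/\lambda=\eta_c^2/\eta^2\ge\chi$. It would also have
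$|\Lambda|\le M^2/\chi$, which is bounded. No such state can exist.

\section{Landau coefficient}
\label{app:landau}

Let $R$ be the inverse of $K$ on the complement of $\psi_0$, with
$R\psi_0=0$. Set $C_j=\cos jx$ and $\psi_1=RC_1\psi_0$. For the ratios
considered, none of $\theta,2\theta,3\theta,4\theta$ is an integer. Counting
$\beta$ as second order in $\lambda$, Rayleigh--Schr\"odinger theory gives
the ground energy
\[
E(\lambda,\beta)=-\tfrac12\chi\lambda^2-\tfrac14a_1\lambda^4
-a_2\lambda^2\beta-\tfrac12a_3\beta^2+O(\lambda^5),
\]
where
\begin{align*}
a_1&=4\langle C_1\psi_1,RC_1\psi_1\rangle-2\chi\|\psi_1\|^2,\\
a_2&=\langle\psi_1,C_2\psi_1\rangle+2\langle C_2\psi_0,RC_1\psi_1\rangle,\\
a_3&=2\langle C_2\psi_0,RC_2\psi_0\rangle.
\end{align*}
One has $\Theta=-\partial_\lambda E$ and $B=-\partial_\beta E$.

Equation~\eqref{eq:self} implies $\beta=|u|\lambda\Theta/\Delta_B$. By the
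implicit function theorem this has a unique small solution
$\beta=\zeta\chi\lambda^2+\dots$. The remaining equation reads
\[
\eta_c^2/\eta^2=(\Theta/\lambda)\,[1+2\nu\zeta B+O(B^2)].
\]
This is Eq.~\eqref{eq:landau}, with
\[
\mathcal L=a_1+2\zeta(1+\nu)\chi a_2+2\nu\zeta^2\chi^2a_3.
\]

To separate the Bloch sectors, put $\varphi=Re^{ix}\psi_0$, so that
$\psi_1=\re\varphi$. Define
\[
v=\re(e^{-ix}\varphi),\qquad
h_\zeta=\tfrac12e^{ix}\varphi+\zeta\chi e^{2ix}\psi_0.
\]
These have Bloch momenta $0$ and $2\theta$, and real Fourier coefficients.
Then
\begin{multline}
\mathcal L=2\langle h_\zeta,Rh_{\nu\zeta}\rangle+\langle v,Rv\rangle
-\chi\|\varphi\|^2\\
+\tfrac12\zeta(1+\nu)\chi\,\overline{e^{-2ix}\varphi^2}.
\label{eq:L}
\end{multline}
Each term is an average over one lattice period and is analytic for $1<r<2$.

\emph{The limit $r\to1$.} Only $R$ at Bloch momentum $2\theta$ is singular.
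By Eq.~\eqref{eq:mass}, the lowest eigenvalue of $K$ in that sector is
$4f_s(r-1)^2$ to leading order, and its eigenvector tends to $\psi_0$. At
$r=1$,
$\langle\psi_0,h_\zeta\rangle=\tilde\chi/2+\zeta\chi\rho_1$.
This gives Eq.~\eqref{eq:L1}.

\emph{The limits $r\to2$ and $s\to\infty$.} Let $\epsilon_1$ and
$\epsilon_2$ be the lowest eigenvalues of $K$ at Bloch momenta $\theta$ and
$2\theta$. In both limits they tend to zero, while all other contributions
to $R$ stay bounded. The lowest-band matrix elements of $e^{ix}$ and
$e^{2ix}$ that occur tend to constants $W_1$ and $W_2$. Then
$\chi\simeq W_1^2/\epsilon_1$, $\|\varphi\|\simeq W_1/\epsilon_1$ and
$\langle v,Rv\rangle=O(\epsilon_1^{-2})$. Equation~\eqref{eq:L} becomes
\begin{multline}
\frac{\epsilon_1^3\mathcal L}{W_1^4}=
\frac{\epsilon_1}{2\epsilon_2}(1+2\zeta W_2)(1+2\nu\zeta W_2)\\
-1+\tfrac12(1+\nu)\zeta W_2+o(1).
\end{multline}

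For $r\to2$ we have $W_j=\rho_j\in(0,1)$ and $\epsilon_2/\epsilon_1\to4$.
The limiting right side is nondecreasing in $\nu$, increases with
$\zeta W_2$, and vanishes at $\nu=1$, $\zeta W_2=1/2$. It is therefore
negative under Eq.~\eqref{eq:regime}, and $\mathcal L\to-\infty$.

For $s\to\infty$ the lowest-band states concentrate at the lattice minima,
so $W_j=1$. The band becomes proportional to $\sin^2\pi k$ \cite{Harrell},
so $\epsilon_2/\epsilon_1\to4\cos^2\pi\theta$. The zero of the right side is
then given by Eq.~\eqref{eq:tri}.

\section{Coexistence near $r=1$}
\label{app:coex}

Put $\gamma=\eta^2/\eta_c^2$ and
$G_r(\lambda)=E(\lambda,0)+\lambda^2/2\gamma$. At $r=1$ the sectors
$\pm\theta$ coincide, and
$E(\lambda,0)=-(\chi+\tilde\chi)\lambda^2/2+O(\lambda^4)$. In the window
\eqref{eq:window} there is thus a $\lambda_1>0$ with $G_1(\lambda_1)<0$.

The periodic ground energy equals the bottom of the spectrum on the line. It
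can therefore be approached by a smooth trial function of compact support.
For rational $r\ne1$ one has $M\ge r/|r-1|$, so this function fits into the
moir\'e cell when $r$ is near $1$. Its energy, and $E_0$, depend
continuously on $r$. Hence $G_r(\lambda_1)\le-\varepsilon<0$ for all such
$r$, with $\varepsilon$ independent of $r$. Since
$G_r(\lambda)\ge-\lambda+\lambda^2/2\gamma$, the minimum over $\lambda\ge0$
is attained at some $\lambda_0\ge\varepsilon$. There
$\lambda_0=\gamma\Theta(\lambda_0,0)$.

Now regard the right sides of Eq.~\eqref{eq:self} as a continuous map of
$(\lambda,\beta)$ on the rectangle
\[
[\lambda_0,\ \eta^2/\kappa]\times[0,\ 2|u|\eta^2/\kappa^2].
\]
Appendix~\ref{app:mono} gives $\Theta(\lambda_0,0)\le\Theta\le1$ and
$0\le B\le1$ there. By Eq.~\eqref{eq:regime},
$\kappa\le\Delta_B\le\Delta$, so
\[
\gamma\le\frac{2\eta^2\Delta_B}{\Delta_B^2+\kappa^2}\le\frac{\eta^2}{\kappa}.
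\]
The rectangle is thus mapped into itself. Brouwer's theorem yields a
stationary state with $|\alpha|\ge\lambda/2\eta\ge\varepsilon/2\eta$. The
normal state is linearly stable for $r$ near $1$, because $\gamma\chi<1$ at
$r=1$ and $\chi$ is continuous.

\section{Bounds with collisions}
\label{app:coll}

For $g\ge0$ the positive ground state is unique, and hence even and periodic
with the lattice. Equations~\eqref{eq:gs}, \eqref{eq:quad} and
\eqref{eq:Fbound} then hold for the operator $K$ of Appendix~\ref{app:stab}.
By Eq.~\eqref{eq:chig},
\begin{equation}
\frac{\eta_*^2}{\eta_c^2}=\min_{\langle e^{ix}\psi_0,p\rangle=1}
\left[\langle p,Kp\rangle+2g\,\overline{\rho|p|^2}\right].
\end{equation}
The first term is at least
$1/\langle e^{ix}\psi_0,K^{-1}e^{ix}\psi_0\rangle\ge f_sS^2$. The second is
at least $2g|\overline{e^{-ix}\psi_0p}|^2=2g$. This proves the lower bound
in Eq.~\eqref{eq:coll}. The trial function
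$p=\psi_0e^{i(x-y)}/\rho_1$ satisfies the constraint, and with
Eq.~\eqref{eq:gs} it gives the upper bound.

\end{document}
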